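\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\dLCHP}{\ensuremath{\mathsf{dL}_{\mathrm{CHP}}}}
\newcommand{\Zt}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\FOLR}{\ensuremath{\mathrm{FOL}_{\mathbb R}}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\pr}{{\downarrow}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\with}{\,\&\,}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\BV}{BV}
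\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\chan}{chan}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\st}{st}

\title{Exact Completeness of the Dynamic Logic of\\ Communicating Hybrid Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines what can be proved in the dynamic logic of communicating hybrid programs \dLCHP{} when no oracle is available. Brieger, Mitsch, and Platzer obtained completeness relative to the undecidable first-order logic of differential equations. We combine their program axioms with the definitions of the trace operators and with known axioms for differential equations, instantiated for all formulas of differential dynamic logic \dL. The resulting effective calculus proves a formula if and only if second-order arithmetic \Zt{} proves that the formula is valid. The equivalence persists under arbitrary additional hypotheses, and it also holds for \dL.

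It follows that \dLCHP{} is conservative over \dL. The complete oracles are exactly those that yield all of true second-order arithmetic, and the program-free formulas already form one. Without an oracle, the calculus proves every true robust reachability property of parallel hybrid systems. With the $\omega$-rule it proves every valid $\forall\exists$-formula, including all safety and liveness contracts with quantifier-free assertions, and this fails for $\exists\forall$-formulas.
\end{abstract}

\noindent\textbf{Keywords:} Parallel hybrid systems, Differential dynamic logic, Assumption-commitment reasoning, Second-order arithmetic, Conservativity, Completeness

\section{Introduction}

This article asks how much of the truth about parallel hybrid systems is accessible to formal proof. Such systems compute, follow differential equations, and exchange messages, as the cars of a convoy do. The logic \dLCHP{} \cite{BMP23,BMP} describes them by adding synchronous communication, parallel composition, and assumption-commitment contracts \cite{MC81} to differential dynamic logic \dL{} \cite{P08,P17}.

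No sound effective calculus proves all valid formulas of \dL{} \cite{P08}. Brieger, Mitsch, and Platzer \cite{BMP} therefore study relative completeness. Their main theorems derive every valid \dLCHP{} formula from an oracle for $\Omega$-FOD, the first-order logic of differential equations and traces, and then from an oracle for its trace-free part FOD. A theorem prover has no such oracle, and relative completeness does not say which of the queries have proofs. Nor does it compare the calculi for \dLCHP{} and \dL, because calculi that are complete relative to the same oracle can have different theorems. Oracle-free completeness is known for particular sequential fragments: invariants of differential equations \cite{PT20}, open properties of compact initial value problems \cite{PQ25}, robust safety of differential equations \cite{PQ26}, and robust reachability of hybrid programs \cite{AP26}.

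We characterize provability for the entire logic. Let $\Val(\varphi)$ be the sentence of second-order arithmetic which states that $\varphi$ is valid. For the effective calculus $\vdash$ of Section~\ref{sec:calculus}, every formula $\varphi$, and every set $\Gamma$ of formulas, we show
\[
\Gamma\vdash\varphi \quad\Longleftrightarrow\quad \Zt+\Val(\Gamma)\vdash\Val(\varphi).
\]
For $\Gamma=\emptyset$, this says that every correctness argument that can be carried out in \Zt, the usual formal system for classical analysis \cite{S09}, can be carried out in the calculus. For $\Gamma$ the set of valid FOD formulas, it gives relative completeness.

The calculus consists of the program axioms of \cite{BMP}, with small corrections concerning durations, the definitions of the trace operators, and published axioms for differential equations \cite{P17,PT18,PT20,TP21}. We instantiate the latter with arbitrary \dL{} formulas, also in evolution domains, as uniform substitution does \cite{P17}. This is more liberal than \cite{BMP}, and the theorem fails without it (Remark~\ref{rem:necessary}).

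The proof rests on two observations. First, the real induction axiom for the single equation $t'=1$ implies full comprehension, so every model of the calculus contains a model of \Zt. Second, the other axioms leave no freedom in interpreting the modalities. They force each program to have the semantics that it has inside this model of \Zt.

\paragraph{Summary}
The contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item Provability in \dLCHP, and also in \dL, coincides with provable validity in \Zt{} (Theorem~\ref{thm:main}). Hence \dLCHP{} is conservative over \dL{} and has a provably correct translation into it, with no oracle involved (Corollary~\ref{cor:conservative}).
\item All complete oracles are characterized (Corollary~\ref{cor:oracles}). The differential equations can be deleted from $\Omega$-FOD, and FOD can be cut down to one fixed linear differential equation.
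\item Absolute completeness for robust reachability \cite{AP26} extends to parallel systems (Theorem~\ref{thm:robust}).
\item The $\omega$-rule yields absolute completeness for all $\forall\exists$-formulas, without any robustness condition, but not for $\exists\forall$-formulas (Theorem~\ref{thm:omega}).
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:logic} defines the logic and its reading in second-order arithmetic. Section~\ref{sec:calculus} gives the calculus, and Section~\ref{sec:completeness} the completeness results. Sections~\ref{sec:related} and~\ref{sec:conclusion} contain related work and conclusions. The appendices prove soundness and the two absolute completeness theorems.

\section{Dynamic Logic of Communicating Hybrid Programs}\label{sec:logic}

The syntax and semantics follow \cite{BMP}, except that tests and evolution domains may be arbitrary \dL{} formulas.

\subsection{Syntax}

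There are real variables and trace variables. The trace variable $h$ is the \emph{recorder}. Channels $c$ are natural numbers, and the channel $\delta$ is reserved for durations. Channel sets $Y$ are finite or cofinite. The letter $\theta$ denotes a polynomial with rational coefficients, and $f$ a vector of such polynomials.

\begin{definition}[Syntax]
Real terms $\eta$, trace terms $e$, programs $\alpha$, and formulas $\varphi$ are given by
\begin{align*}
\eta&::= x\mid q\mid \eta+\eta\mid\eta\cdot\eta\mid\chan(e)\mid\val(e)\mid |e|\qquad(q\in\mathbb Q)\\
e&::= u\mid\epsilon\mid\langle c,\theta\rangle\mid e\cdot e\mid e\pr Y\mid e[\eta]\\
\alpha,\beta&::= x:=\theta\mid x:=*\mid{?\chi}\mid z'=f\with\chi\mid c!\theta\mid c?x\mid\alpha;\beta\mid\alpha\cup\beta\mid\alpha^*\mid\alpha\|\beta\\
\varphi,\psi,A,C&::=\eta=\eta\mid\eta\ge\eta\mid e=e\mid e\preceq e\mid\neg\varphi\mid\varphi\wedge\psi\mid\forall x\,\varphi\mid\forall u\,\varphi\mid[\alpha]_{A,C}\psi .
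\end{align*}
Here $z$ is a vector of real variables, and the order of equations in a system is ignored. We write $[\alpha]_C\psi$ if $A\equiv\top$, and $[\alpha]\psi$ if also $C\equiv\top$. The \emph{\dL{} formulas} are those without traces, communication, and $\|$ whose modalities have the last form. Tests and domains $\chi$ are \dL{} formulas.
\end{definition}

Free variables $\FV$ are the usual syntactic ones \cite[Appendix A]{BMP}. The set $\BV(\alpha)$ consists of the real variables that $\alpha$ assigns, receives, or evolves, and $\Var(\alpha)=\FV(\alpha)\cup\BV(\alpha)$. In $\alpha\|\beta$ we require $\BV(\alpha)\cap\Var(\beta)=\BV(\beta)\cap\Var(\alpha)=\emptyset$. In $[\alpha]_{A,C}\psi$, no variable of $\BV(\alpha)$ may be free in the assumption $A$ or the commitment $C$. The set $Y_\alpha$ consists of $\delta$ and the channels occurring in $\alpha$.

Diamonds are the abbreviations $\langle\alpha\rangle_{A,C}\psi\equiv\neg[\alpha]_{A,\neg C}\neg\psi$ and $\langle\alpha\rangle\psi\equiv\neg[\alpha]\neg\psi$. For a formula $\psi(x)$ and a term $s$, of either sort, $\psi(s)$ abbreviates $\exists y\,(y=s\wedge\exists x\,(x=y\wedge\psi))$ with $y$ fresh, and likewise for vectors. A trace argument refers to $h$ unless stated otherwise. A program is \emph{simple} if its tests and domains belong to first-order real arithmetic \FOLR. The programs of \cite{BMP} are the simple ones.

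\subsection{Semantics}\label{sec:semantics}

An \emph{event} is a pair $(c,a)\in\mathbb N\times\mathbb R$. A \emph{trace} is a finite sequence of events that contains neither $(\delta,0)$ nor two adjacent events on $\delta$. To form $\tau\oplus(c,a)$, append $(c,a)$ to $\tau$, merge two final events on $\delta$ by adding their values, and then delete a final $(\delta,0)$. Writing $\sigma o$ for a trace with last event $o$, put
\begin{gather*}
\langle c,a\rangle=\epsilon\oplus(c,a),\qquad \tau\cdot\epsilon=\tau,\qquad\tau\cdot(\sigma o)=(\tau\cdot\sigma)\oplus o,\\
\epsilon\pr Y=\epsilon,\qquad(\sigma o)\pr Y=\begin{cases}(\sigma\pr Y)\oplus o&\text{if the channel of $o$ is in $Y$,}\\ \sigma\pr Y&\text{otherwise.}\end{cases}
\end{gather*}
Further, $|\tau|$ is the length, and $\tau[r]$ is the trace consisting of the event with index $\lfloor r\rfloor$, or $\epsilon$ if there is none. The pair $(\chan(\tau),\val(\tau))$ is the last event, or $(0,0)$ for $\tau=\epsilon$. The relations $\preceq$ and $\prec$ are the prefix orders of sequences.

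A state is written $(v,h)$, where $v$ gives the values of all variables other than the recorder. The relation $F_\alpha(v,\tau,w)$ says that $\alpha$ can emit $\tau$ and finish in $w$. The relation $I_\alpha(v,\tau)$ says that $\alpha$ can emit $\tau$, which is written $(v,\tau,\bot)$ in \cite{BMP}.

\begin{definition}[Program semantics]\label{def:programs}
For atomic programs, $F_\alpha(v,\tau,w)$ is defined as follows.
\[
\begin{array}{ll}
x:=\theta & \tau=\epsilon\text{ and }w=v[x\mapsto\theta(v)]\\
x:=* & \tau=\epsilon\text{ and }w=v[x\mapsto a]\text{ for some }a\\
?\chi & \tau=\epsilon,\ w=v,\text{ and }v\models\chi\\
c!\theta & \tau=\langle c,\theta(v)\rangle\text{ and }w=v\\
c?x & \tau=\langle c,a\rangle\text{ and }w=v[x\mapsto a]\text{ for some }a\\
z'=f\with\chi\quad & \tau=\langle\delta,r\rangle\text{ with }r\ge0,\text{ and a solution on }[0,r]\text{ leads from $v$ to $w$ within }\chi
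\end{array}
\]
In these cases $I_\alpha(v,\tau)$ holds iff $\tau=\epsilon$ or $F_\alpha(v,\tau,w)$ for some $w$. Let $\circ$ compose relations while concatenating their traces. Then
\begin{align*}
F_{\alpha\cup\beta}&=F_\alpha\cup F_\beta,& F_{\alpha;\beta}&=F_\alpha\circ F_\beta,\\
I_{\alpha\cup\beta}&=I_\alpha\cup I_\beta,& I_{\alpha;\beta}&=I_\alpha\cup(F_\alpha\circ I_\beta),& I_{\alpha^*}&=F_{\alpha^*}\circ I_\alpha .
\end{align*}
The relation $F_{\alpha^*}(v,\tau,w)$ holds iff a finite sequence $(v_i,\tau_i)_{i\le n}$ leads from $(v,\epsilon)$ to $(w,\tau)$ such that each $i<n$ has a $\sigma$ with $F_\alpha(v_i,\sigma,v_{i+1})$ and $\tau_{i+1}=\tau_i\cdot\sigma$.

Both relations for $\alpha\|\beta$ require $\tau=\tau\pr Y_{\alpha\|\beta}$. In addition, $I_{\alpha\|\beta}(v,\tau)$ requires $I_\gamma(v,\tau\pr Y_\gamma)$ for $\gamma=\alpha,\beta$. Likewise $F_{\alpha\|\beta}(v,\tau,w)$ requires states $w_\gamma$ with $F_\gamma(v,\tau\pr Y_\gamma,w_\gamma)$ such that $w=w_\alpha$ on $\BV(\alpha)$ and $w=w_\beta$ elsewhere.
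\end{definition}

\begin{definition}[Formula semantics]\label{def:formulas}
First-order constructs have their usual meaning. The formula $[\alpha]_{A,C}\psi$ holds in $(v,h)$ iff for all $\tau$ and $w$:
\begin{itemize}
\item if $I_\alpha(v,\tau)$ and $(v,h\cdot\sigma)\models A$ for all $\sigma\prec\tau$, then $(v,h\cdot\tau)\models C$;
\item if $F_\alpha(v,\tau,w)$ and $(v,h\cdot\sigma)\models A$ for all $\sigma\preceq\tau$, then $(w,h\cdot\tau)\models\psi$.
\end{itemize}
A formula is \emph{valid} if it holds in all states.
\end{definition}

\subsection{Semantics in Second-Order Arithmetic}\label{sec:z2}

\Zt{} is the two-sorted first-order theory of numbers and sets of numbers with induction and comprehension for all formulas of its language $L_2$ \cite{S09}. Reals are Dedekind cuts. Finite sequences of reals or traces, and continuous functions on compact intervals, are coded by sets. A formula $\varphi$ mentions finitely many variables, so Definitions~\ref{def:programs} and~\ref{def:formulas} turn ``$\varphi$ is valid'' into an $L_2$-sentence $\Val(\varphi)$. Read inside a model $\A$ of \Zt, the definitions give the \emph{$\A$-semantics}. There, traces and loops may have nonstandard length.

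\Zt{} proves the least upper bound principle for definable sets of reals, elementary calculus, and the Picard--Lindel\"of theorem \cite[Chapters II--IV]{S09}. Thus a polynomial vector field with real coefficients has a unique maximal solution $\xi_p$ from each point $p$. It is defined on an interval $[0,T_p)$ with $T_p>0$. Local existence times are uniform on bounded sets, so
\begin{equation}\label{eq:blowup}
T_p<\infty\quad\text{implies}\quad|\xi_p(s)|\to\infty\text{ as }s\to T_p .
\end{equation}
Here and below, $|\cdot|$ on vectors is the maximum norm.

\Zt{} also proves the following facts, by induction on the length of traces and an external induction on the syntax.
\begin{enumerate}[label=(P\arabic*)]
\item Traces form a left-cancellative monoid. Projections are homomorphisms, and $(\tau\pr X)\pr Y=\tau\pr(X\cap Y)$. Events on channels in $Y\setminus\{\delta\}$ survive in $\tau\pr Y$.
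\item $I_\alpha(v,\epsilon)$ always holds. Moreover $F_\alpha(v,\tau,w)$ implies $I_\alpha(v,\tau)$, which implies $\tau=\tau\pr Y_\alpha$.
\item Formulas depend only on their free variables. Runs of $\alpha$ depend only on $\Var(\alpha)$ and change only $\BV(\alpha)$.
\end{enumerate}

\section{Axiomatization}\label{sec:calculus}

\subsection{Proof Calculus}

The calculus $\vdash$ has modus ponens, $\forall$-generalization, and all valid \FOLR{} formulas. It contains first-order logic with equality, where each box formula is read as a predicate applied to its free variables. Its remaining axioms and rules are those of Figures~\ref{fig:programs} and~\ref{fig:odes} and the trace axioms below. We write $\Gamma\vdash\varphi$ if $\varphi$ is derivable with the members of $\Gamma$ as further axioms. As usual, \ax K and \ax G show that $[\alpha]_C\psi$ is monotone in $(C,\psi)$ and commutes with conjunction.

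The subcalculus $\vdash_{\dL}$ uses only \dL{} formulas. It consists of the first-order part, the upper half of Figure~\ref{fig:programs} with commitments erased, and Figure~\ref{fig:odes}.

\begin{figure}[t]
\small
\[
\begin{array}{ll@{\qquad}ll}
{[:=]} & [x:=\theta]\psi(x)\leftrightarrow\psi(\theta) & {[;]} & [\alpha;\beta]_C\psi\leftrightarrow[\alpha]_C[\beta]_C\psi\\
{[:*]} & [x:=*]\psi\leftrightarrow\forall x\,\psi & {[\cup]} & [\alpha\cup\beta]_C\psi\leftrightarrow[\alpha]_C\psi\wedge[\beta]_C\psi\\
{[?]} & [?\chi]\psi\leftrightarrow(\chi\to\psi) & {[{}^*]} & [\alpha^*]_C\psi\leftrightarrow C\wedge\psi\wedge[\alpha]_C[\alpha^*]_C\psi\\
\ax B & \forall y\,[\alpha]\psi\to[\alpha]\forall y\,\psi\quad(y\text{ real, not in }\alpha) & \ax G & \text{from }C\wedge\psi\text{ infer }[\alpha]_C\psi\\
\ax V & \multicolumn{3}{l}{\varphi\to[\alpha]\varphi\quad(\FV(\varphi)\cap(\BV(\alpha)\cup\{h\})=\emptyset)}\\
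\ax K & \multicolumn{3}{l}{[\alpha]_{C_1\to C_2}(\psi_1\to\psi_2)\to([\alpha]_{C_1}\psi_1\to[\alpha]_{C_2}\psi_2)}\\
\ax{ind} & \multicolumn{3}{l}{\text{from }\psi\to[\alpha]_C\psi\text{ infer }C\wedge\psi\to[\alpha^*]_C\psi}\\[3pt]\hline\\[-8pt]
{[\epsilon]} & \multicolumn{3}{l}{[\alpha]_C\psi\leftrightarrow C\wedge[\alpha]\psi\quad(\alpha\text{ an assignment or a test})}\\
{[c!]} & \multicolumn{3}{l}{[c!\theta]_C\psi\leftrightarrow C\wedge C(h\cdot\langle c,\theta\rangle)\wedge\psi(h\cdot\langle c,\theta\rangle)}\\
{[c?]} & \multicolumn{3}{l}{[c?x]_C\psi\leftrightarrow\forall x\,[c!x]_C\psi}\\
{[\delta]} & \multicolumn{3}{l}{[z'=f\with\chi]_C\psi\leftrightarrow C\wedge\forall g{=}h\;\forall t{=}0\;[z'=f,t'=1\with\chi]\,\forall h{=}g\;[\delta!t]_C\psi}\\
\ax{A} & \multicolumn{3}{l}{[\alpha]_{A,C}\psi\leftrightarrow\forall g{=}h\;[\alpha]_{A^\prec\to C}(A^\preceq\to\psi)}\\
\ax H & \multicolumn{3}{l}{g=h\to[\alpha]_HH}\\
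{[\|]} & \multicolumn{3}{l}{[\gamma]_C\psi\to[\alpha\|\beta]_C\psi\quad(\gamma\in\{\alpha,\beta\},\text{ and }C,\psi\text{ are local to }\gamma)}\\
\langle\|\rangle_C & \multicolumn{3}{l}{u=u\pr Y_{\alpha\|\beta}\wedge E_\alpha\wedge E_\beta\wedge C(h\cdot u)\to\langle\alpha\|\beta\rangle_{\top,C}\bot}\\
\langle\|\rangle_\psi & \multicolumn{3}{l}{u=u\pr Y_{\alpha\|\beta}\wedge g=h\wedge\dd\alpha\dd\beta\psi(g\cdot u)\to\langle\alpha\|\beta\rangle\psi}
\end{array}
\]
\begin{align*}
H&\equiv\exists u\;h=g\cdot u & A^\sim&\equiv\forall u\,\forall u'\,(h=g\cdot u\wedge u'\sim u\to A(g\cdot u'))\\
E_\gamma&\equiv\exists h{=}\epsilon\;\langle\gamma\rangle_{\top,\,h=u\pr Y_\gamma}\bot & \dd\gamma\lambda&\equiv\exists h{=}\epsilon\;\langle\gamma\rangle(h=u\pr Y_\gamma\wedge\lambda)
\end{align*}
\caption{Program axioms, after \cite{BMP}. The variables $g,u,u',t$ are fresh.}\label{fig:programs}
\end{figure}

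\begin{figure}[t]
\small
\[
\begin{array}{ll}
\ax{DW} & [z'=f\with Q]Q\\
\ax{DR} & [z'=f\with Q_1]Q_2\to([z'=f\with Q_2]P\to[z'=f\with Q_1]P)\\
\ax{DI} & \forall z\,(Q\to\nabla_z\theta\cdot f\ge0)\to(\theta\ge0\to[z'=f\with Q]\theta\ge0)\\
\ax{DS} & [t'=1\with Q(t)]P(t)\leftrightarrow\forall r{\ge}0\,\big((\forall s{\in}[0,r]\;Q(t+s))\to P(t+r)\big)\\
\ax{DG} & [z'=f\with Q]P\leftrightarrow\exists t\,[z'=f,t'=1\with Q]P\quad(t\text{ fresh})\\
\ax{BDG} & [x'=f,t'=1\with Q](\sum_ix_i^2\le m\wedge P)\to[t'=1\with Q]P\quad(\text{no }x_i\text{ free in }P,Q)\\
\ax{Cont} & z=y\wedge\theta>0\to\langle z'=f\with\theta>0\rangle z\ne y\quad(\text{some component of $f$ is }\pm1)\\
\ax{Uniq} & \langle z'=f\with Q_1\rangle P_1\wedge\langle z'=f\with Q_2\rangle P_2\to\langle z'=f\with Q_1\wedge Q_2\rangle(P_1\vee P_2)\\
\ax{Dadj} & \langle z'=f(z)\with Q(z)\rangle z=y\leftrightarrow\langle y'=-f(y)\with Q(y)\rangle y=z\\
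\ax{RI} & \forall y\,[z'=f\with P\vee z=y]\big(z=y\to P\wedge\langle z'=f\with P\rangle z\ne y\big)\to[z'=f]P
\end{array}
\]
\caption{Differential equation axioms. All $P,Q,P_i,Q_i$ are \dL{} formulas, and $y,r,s,m$ are fresh.}\label{fig:odes}
\end{figure}

\paragraph{Parallel Composition}
For $\alpha\|\beta$, let $X_\alpha=Y_\alpha\cup(\mathbb N\setminus Y_\beta)$. A formula is \emph{local to $\alpha$} if no variable of $\BV(\beta)$ is free in it, and $h$ occurs free only outside modalities and only in the term $h\pr X_\alpha$. The set $X_\beta$ and locality to $\beta$ are symmetric. Thus $[\|]$ is a special case of the parallel injection axiom of \cite{BMP}.

\paragraph{Differential Equations}
The axioms in Figure~\ref{fig:odes} are special cases or immediate consequences of published schemata. Axioms \ax{DW}, \ax{DI}, \ax{DS}, and \ax{DG} come from \cite{P17}, and \ax{BDG} from \cite{TP21}. The others, including real induction \ax{RI}, come from \cite{PT18,PT20}.

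\paragraph{Traces}
Put $\nat(k)\equiv\langle(k:=k-1)^*\rangle k=0$. The \emph{entries} of $u$ are the pairs $(\chan(u[i]),\val(u[i]))$ with $\nat(i)$ and $i<|u|$. The trace axioms are the following first-order statements over $\nat$.
\begin{enumerate}[label=(T\arabic*)]
\item The length of $u$ and the channels of its entries satisfy $\nat$. No entry is $(\delta,0)$, and no two adjacent entries have channel $\delta$.
\item Traces with the same length and the same entries are equal.
\item $|\epsilon|=0$. If $\nat(c)$, some trace has the length and entries prescribed for $u\oplus(c,a)$.
\item The operators on traces and $\preceq$ satisfy their defining clauses in Section~\ref{sec:semantics}.
\end{enumerate}
They take the place of the trace and G\"odel encoding axioms of \cite{BMP}.

\begin{remark}[Corrections]
Figure~\ref{fig:programs} deviates from \cite{BMP} where the schemata given there have invalid instances, with $\preceq$ read as the prefix order of sequences.
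\begin{enumerate}[label=(\alph*)]
\item An evolution can change the history $\langle\delta,1\rangle$ into $\langle\delta,2\rangle$, which does not have it as a prefix. Axioms \ax H and \ax A therefore use $h=g\cdot u$ in place of $g\preceq h$.
\item Axiom $[\delta]$ needs the conjunct $C$ when $\chi$ is false initially.
\item The decomposition axioms are stated only for $A\equiv\top$. For $A\equiv h\ne\langle\delta,1\rangle$ and $h=\epsilon$, the formula $[\delta!1]_{A,\top}[\delta!1]_{A,\top}\bot$ is true, whereas $[\delta!1;\delta!1]_{A,\top}\bot$ is false. The completeness proof in \cite{BMP} also reduces to $A\equiv\top$.
\end{enumerate}
\end{remark}

\subsection{Soundness}

\begin{theorem}[Soundness in \Zt]\label{thm:sound}
Let $\A$ be a model of \Zt. Every axiom is valid in the $\A$-semantics, and every rule preserves validity in the $\A$-semantics.
\end{theorem}

The proof is in Appendix~\ref{app:sound}. The standard model gives ordinary soundness.

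\section{Completeness}\label{sec:completeness}

This section proves the converse of Theorem~\ref{thm:sound} and applies it, first to oracles and then to classes of formulas that need none.

\subsection{Completeness for Second-Order Arithmetic}

\begin{theorem}[Exact completeness]\label{thm:main}
For every \dLCHP{} formula $\varphi$ and every set $\Gamma$ of \dLCHP{} formulas,
\[
\Gamma\vdash\varphi\quad\text{iff}\quad\Zt+\Val(\Gamma)\vdash\Val(\varphi).
\]
If $\varphi$ and the members of $\Gamma$ are \dL{} formulas, the same holds for $\vdash_{\dL}$.
\end{theorem}

\begin{proof}[Proof outline]
Call a first-order structure $\M$, with a predicate for each box formula, a \emph{model} if it satisfies all theorems of the calculus. By G\"odel's completeness theorem, a formula that holds in all models is a theorem. We extract a model $\A$ of \Zt{} from $\M$ and identify the reals and traces of $\M$ with those of $\A$ (Section~\ref{sec:arith}). We then show that the differential equation modalities of $\M$ follow the solutions that exist in $\A$ (Section~\ref{sec:flows}). An induction on programs extends this agreement to all formulas (Section~\ref{sec:proof}).
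\end{proof}

Fix a model $\M$ of $\vdash$ or of $\vdash_{\dL}$. In the second case it has no trace sort. Let $R$ be its real closed field and $N\subseteq R$ the set defined by $\nat$. \emph{Definable} means definable in $\M$ by a \dL{} formula with parameters.

\subsubsection{Numbers, Sets, and Traces}\label{sec:arith}

\begin{lemma}[Induction and suprema]\label{lem:sup}
The set $N$ is a model of Peano arithmetic with induction for all formulas of $\M$. Every nonempty definable subset of $R$ that is bounded above has a supremum. The set $N$ is unbounded in $R$.
\end{lemma}

\begin{proof}
By $[{}^*]$ and $[:=]$, the set $N$ contains $0$ and is closed under successor. Let $\psi(x)$ be any formula, with parameters other than $k$, and put
\[
J\equiv\psi(0)\wedge\forall x\,(\psi(x)\to\psi(x+1))\wedge\neg\psi(k).
\]
Then $J\to[k:=k-1]J$ and $J\to k\ne0$ are theorems. By \ax{ind} and monotonicity, so is $J\to\neg\nat(k)$. Applied to $\nat(x)\wedge\psi(x)$, this gives induction over $N$. By induction, $N$ is closed under $+$, $\cdot$, and truncated subtraction, and its nonzero elements are at least $1$. So it is a model of Peano arithmetic.

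Suppose that a nonempty definable set $S$ is bounded above and has no supremum. We may assume that $S$ is downward closed. Take $a\in S$. If $y\ge a$ and $[a,y)\subseteq S$, then $y$ is not an upper bound of $S$, since it would be the least one. Hence $[y,y']\subseteq S$ for some $y'>y$. By \ax{DS}, this is the premise of \ax{RI} for $t'=1$ and $P\equiv t\in S$ at $t=a$. Its conclusion is $[a,\infty)\subseteq S$, a contradiction.

Finally, $N$ is closed under successor, so it has no supremum.
\end{proof}

Exponentiation on $N$ is arithmetically definable. For $a\ge0$ in $R$, let $D_a=\{n\in N:\lfloor4^na\rfloor\text{ is odd}\}$. Let $\A(\M)$ be the $L_2$-structure with numbers $N$ and sets $D_a$.

\begin{lemma}[Comprehension]\label{lem:z2}
$\A(\M)$ is a model of \Zt. The map that sends $a\in R$ to its rational cut is an isomorphism of ordered fields from $R$ onto the reals of $\A(\M)$.
\end{lemma}

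\begin{proof}
Let $D\subseteq N$ be definable. Arithmetic with full induction defines $k_n=\sum_{i\le n,\,i\in D}4^{n-i}$. By Lemma~\ref{lem:sup}, $a=\sup_nk_n4^{-n}$ exists, and $k_n\le4^na\le k_n+\frac13$ for all $n\in N$. Hence $D=D_a$. Every set that is $L_2$-definable in $\A(\M)$ is definable in $\M$, so comprehension and induction hold.

The cut of an element of $R$ is definable and therefore belongs to $\A(\M)$. Conversely, a cut in $\A(\M)$ is definable and so has a supremum in $R$. Since $N$ is unbounded, the rationals formed from $N$ are dense in $R$. Thus the map is bijective and preserves order, sums, and products.
\end{proof}

\begin{lemma}[Traces]\label{lem:traces}
Let $\M$ be a model of $\vdash$. The map that sends a trace to its sequence of entries is a bijection onto the traces of $\A(\M)$. It preserves $\preceq$ and all operators.
\end{lemma}

\begin{proof}
The induction of Lemma~\ref{lem:sup} applies to formulas with traces. By induction on $n\le|u|$, the first $n$ entries of $u$ form a sequence coded in $\A(\M)$. The full sequence is a trace by (T1), and it determines $u$ by (T2). By (T3) and induction on the length, every trace of $\A(\M)$ arises in this way. By (T4), the operators satisfy the same clauses on both sides. These clauses are explicit definitions or recursions on the length, so the operators agree.
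\end{proof}

From now on we identify the reals and traces of $\M$ with those of $\A=\A(\M)$. The identifications are given by formulas that do not depend on $\M$. So each $L_2$-definable relation, such as $I_\alpha$, $F_\alpha$, or $q=\xi_p(r)$, is expressed by one formula in all models, and the facts of Section~\ref{sec:z2} are available.

\subsubsection{Differential Equations}\label{sec:flows}

Fix a system $z'=f$ in $n$ variables that contains a clock $t'=1$, and fix values for its parameters. For a set $S\subseteq R^n$ defined by $Q(z)$, write $p\to_Sq$ if $\langle z'=f\with Q\rangle z=y$ holds in $\M$ at $z=p$ and $y=q$, where $y$ is fresh. We then call $q$ an \emph{$S$-successor} of $p$. We omit $S$ if $S=R^n$.

\begin{lemma}[Successors]\label{lem:successors}
If $h\notin\FV(\psi)$, then $[z'=f\with Q]\psi(z)$ holds at $p$ iff $\psi$ holds at all $S$-successors of $p$. The relation $\to_S$ does not depend on the formula that defines $S$.
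\end{lemma}

\begin{proof}
Write $\Box$ for $[z'=f\with Q]$. Suppose that $\Box\psi$ holds. If $\psi(y)$ fails, \ax V gives $\Box\neg\psi(y)$, and hence $\Box z\ne y$. Conversely, suppose that for each $y$ we have $\Box z\ne y$ or $\psi(y)$. In both cases $\Box(z=y\to\psi)$ follows, in the second by \ax V. Axiom \ax B gives $\Box\forall y\,(z=y\to\psi)$, and hence $\Box\psi$.

If two formulas define the same set under one assignment, their boxes agree by \ax V, \ax{DW}, and \ax{DR}. Formulas under different assignments are compared through a third one with fresh parameters.
\end{proof}

\begin{lemma}[Flows]\label{lem:flows}
For definable $S$, we have $p\to_Sq$ iff there is $r\in[0,T_p)$ with $q=\xi_p(r)$ and $\xi_p([0,r])\subseteq S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:successors}, the axioms \ax{DW}, \ax{DR}, \ax{DI}, \ax{Cont}, and \ax{Uniq} yield the following for definable $S,S'$.
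\begin{itemize}
\item[(W)] All $S$-successors lie in $S$.
\item[(R)] If all $S$-successors of $p$ lie in $S'$, then they are $S'$-successors of $p$.
\item[(I)] If $\theta$ is a polynomial over $R$ with $\nabla\theta\cdot f\ge0$ on $S$, and $p\to_Sq$, then $\theta(q)\ge\theta(p)$.
\item[(C)] If $B$ is an open Euclidean ball around $p$, then $p$ has a $B$-successor other than $p$.
\item[(U)] If $p\to_Sq$ and $p\to_{S'}q'$, then $q\in S'$ or $q'\in S$.
\end{itemize}
By \ax{Dadj}, the converse relations belong to $-f$, so they also satisfy (W), (C), and (U). Write $p_t$ for the clock coordinate of $p$. By (I), the clock never decreases.

\emph{Step 1: closed invariants.} Let $S$ be definable and closed, and suppose that every $y\in S$ has an $S$-successor other than $y$. We claim that $p\in S$ and $p\to q$ imply $q\in S$. By \ax{RI}, it suffices to show that $p\to_{S\cup\{y\}}y$ implies $y\in S$. Otherwise take a ball $B$ around $y$ that is disjoint from $S$. The converse forms of (C) and (W) give $q'\in B\setminus\{y\}$ with $q'\to_By$. The converse form of (U) gives $p\in B$ or $q'\in S\cup\{y\}$. Both are false.

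\emph{Step 2: cones.} For a point $y$ and $\kappa>0$, put
\[
K(y,\kappa)=\{u:0\le\Delta\le\kappa\text{ and }|u-y-\Delta f(y)|\le\kappa\Delta\},\qquad\text{where }\Delta=u_t-y_t .
\]
Choose a ball $B$ around $y$, of radius at most $\kappa$, on which $|f-f(y)|\le\kappa$. Apply (I) to $\Delta$ and to the polynomials $\kappa\Delta\pm(u_i-y_i-\Delta f_i(y))$. This shows that all $B$-successors of $y$ lie in $K(y,\kappa)$. By (C) and (R), $y$ has an $S$-successor other than $y$ whenever $K(y,\kappa)\subseteq S$.

\emph{Step 3: if $p\to q$ and $r=q_t-p_t<T_p$, then $q=\xi_p(r)$.} Write $\xi=\xi_p$ and $s(u)=u_t-p_t$. Choose $r'\in(r,T_p)$ and a Lipschitz constant $L$ for $f$ on the closed $1$-neighborhood of $\xi([0,r'])$. Let $\varepsilon>0$ be so small that $b(s)=\varepsilon e^{(L+1)s}$ is at most $1$ on $[0,r']$. The set
\[
S=\{u:s(u)\ge r'\}\cup\{u:0\le s(u)\le r'\text{ and }|u-\xi(s(u))|\le b(s(u))\}
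\]
is definable and closed, and it contains $p$. We show that it contains a cone at each $y\in S$. This is clear if $s(y)\ge r'$. If $s=s(y)<r'$, choose $0<\kappa\le\min(\varepsilon/2,r'-s)$ such that
\[
|\xi(s+\Delta)-\xi(s)-\Delta f(\xi(s))|\le\varepsilon\Delta/2\qquad\text{for }0\le\Delta\le\kappa .
\]
Since $\varepsilon\le b(s)$, every $u\in K(y,\kappa)$ satisfies
\[
|u-\xi(s+\Delta)|\le(1+L\Delta)\,b(s)+\varepsilon\Delta\le(1+(L+1)\Delta)\,b(s)\le b(s+\Delta).
\]
So $K(y,\kappa)\subseteq S$. Steps 1 and 2 give $q\in S$, that is, $|q-\xi(r)|\le b(r)$. As $\varepsilon$ is arbitrarily small, $q=\xi(r)$.

\emph{Step 4: all successors of $p$ lie on the orbit $O=\xi_p([0,T_p))$.} The orbit is closed, by \eqref{eq:blowup} and because it is a graph over the clock coordinate. Let $y\in O$, and let $B$ be a ball around $y$ of radius less than $T_y$. By (R) and Step 3, all $B$-successors of $y$ lie on the orbit of $y$, which is contained in $O$. By (C) and (R), $y$ has an $O$-successor other than $y$. Now Step 1 applies to $O$.

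\emph{Step 5: the implication from right to left.} Let $r<T_p$ and $H_r=\{u:u_t\le p_t+r\}$. By (W), (R), and Step 4, the $H_r$-successors of $p$ lie in the bounded set $\xi_p([0,r])$. By \ax{DS}, the clock alone can reach $p_t+r$ within $H_r$. So by \ax{BDG}, with $P\equiv t\ne p_t+r$, some $H_r$-successor of $p$ has clock value $p_t+r$. That is, $p\to_{H_r}\xi_p(r)$. If $\xi_p([0,r])\subseteq S$, then (R) gives $p\to_S\xi_p(r)$.

\emph{Step 6: the implication from left to right.} Let $p\to_Sq$. Then $q\in S$, and $q=\xi_p(r)$ for some $r<T_p$ by Step 4. For $0\le s<r$, Step 5 gives $p\to_{H_s}\xi_p(s)$, while $q\notin H_s$. Hence $\xi_p(s)\in S$ by (U).
\end{proof}

\subsubsection{Proof of Exact Completeness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The direction from left to right follows from Theorem~\ref{thm:sound} and G\"odel's completeness theorem. For the converse we prove two claims by simultaneous induction on formulas $\varphi$ and programs $\alpha$.
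\begin{enumerate}[label=(\alph*)]
\item In every model $\M$, the formula $\varphi$ holds in the same states as in the $\A(\M)$-semantics.
\item In every model, and for \emph{all} $C$ and $\psi$, the formula $[\alpha]_C\psi$ is equivalent to
\[
J\equiv\forall\tau\,\big(I_\alpha(\bar x,\tau)\to C(h\cdot\tau)\big)\wedge\forall\tau\,\forall\bar w\,\big(F_\alpha(\bar x,\tau,\bar w)\to\psi(\bar w,h\cdot\tau)\big).
\]
\end{enumerate}
In (b), $\bar x$ lists $\BV(\alpha)$, all other variables are parameters, and $C$ and $\psi$ are evaluated in $\M$.

Claim (a) holds for atomic formulas by Lemmas~\ref{lem:z2} and~\ref{lem:traces}, and it passes through connectives and quantifiers. For $[\alpha]_{A,C}\psi$, apply axiom \ax A and then (b). In a state with $h=g\cdot\tau$, cancellation shows that $A^\sim$ says that $A(g\cdot\sigma)$ holds for all $\sigma\sim\tau$. Together with (a) for $A$, $C$, and $\psi$, this gives Definition~\ref{def:formulas}. We now prove (b).
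\begin{enumerate}[leftmargin=*]
\item For assignments, tests, and communication, the axioms state the equivalence. For tests we also use (a) for $\chi$.

\item For $z'=f\with\chi$, apply $[\delta]$. The postcondition of the resulting evolution does not have $h$ free, so Lemmas~\ref{lem:successors} and~\ref{lem:flows} apply. With (a) for $\chi$, they show that the modality ranges exactly over the solutions in $\A$ that stay within $\chi$, with $t$ holding the duration. Axiom $[c!]$ for $\delta!t$ then gives $J$, because $C$ does not depend on $z$.

\item For $\alpha\cup\beta$ and $\alpha;\beta$, use $[\cup]$ or $[;]$ and the induction hypothesis. The second case also uses that concatenation is associative and that $C$ does not depend on $\bar x$.

\item Consider $\alpha^*$. The empty run shows that $J\to C\wedge\psi$. We have $I_\alpha\subseteq I_{\alpha^*}$, and runs of $\alpha^*$ can be prefixed by a finished run of $\alpha$. So the induction hypothesis gives $J\to[\alpha]_CJ$. Both implications hold in all models and are therefore theorems. Rule \ax{ind} and monotonicity give $J\to[\alpha^*]_C\psi$.

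Conversely, let $[\alpha^*]_C\psi$ hold in $(v,h)$, and let $(v_i,\tau_i)_{i\le n}$ be a sequence in $\A$ as in Definition~\ref{def:programs}. By $[{}^*]$, the induction hypothesis, and induction on $i$ within $\M$, the formula holds in each $(v_i,h\cdot\tau_i)$. By $[{}^*]$ again, $\psi$ and $[\alpha]_C[\alpha^*]_C\psi$ hold in $(v_n,h\cdot\tau_n)$. This gives both conjuncts of $J$.

\item Consider $\alpha\|\beta$. If $J$ fails, the trace $\tau$ of a run violates one of its conjuncts. Put $u=\tau$ and $g=h$. For the first conjunct, the induction hypothesis gives $E_\alpha$ and $E_\beta$, so $\langle\|\rangle_C$ applies with $\neg C$. For the second, we have $F_\alpha(v,\tau\pr Y_\alpha,w_\alpha)$, and $F_\beta(w_\alpha,\tau\pr Y_\beta,w)$ by (P3). By the induction hypothesis, $\langle\|\rangle_\psi$ applies with $\neg\psi$. In both cases $[\alpha\|\beta]_C\psi$ fails, by monotonicity.

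The converse uses strongest local specifications, following \cite{ZRE85,BMP}. Take fresh $\bar y$ and $g$. For $\gamma\in\{\alpha,\beta\}$, put
\begin{align*}
C_\gamma&\equiv J(\bar y,g)\wedge\exists\sigma\,\big(h\pr X_\gamma=(g\pr X_\gamma)\cdot\sigma\wedge I_\gamma(\bar y,\sigma)\big),\\
\psi_\gamma&\equiv J(\bar y,g)\wedge\exists\sigma\,\exists\bar w\,\big(h\pr X_\gamma=(g\pr X_\gamma)\cdot\sigma\wedge F_\gamma(\bar y,\sigma,\bar w)\wedge\bar w=\bar x\text{ on }\BV(\gamma)\big).
\end{align*}
These formulas are local to $\gamma$. Assume $J$, and set $\bar y=\bar x$ and $g=h$. The induction hypothesis, (P1), and (P2) give $[\gamma]_{C_\gamma}\psi_\gamma$. Axioms $[\|]$ and \ax H then give
\[
[\alpha\|\beta]_{C_\alpha\wedge C_\beta\wedge H}(\psi_\alpha\wedge\psi_\beta\wedge H).
\]
By monotonicity it remains to show that $C_\alpha\wedge C_\beta\wedge H\to C$ and $\psi_\alpha\wedge\psi_\beta\wedge H\to\psi$ hold in all models.

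Assume either premise. Write $h=g\cdot\tau$, and let $\sigma_\gamma$ be the witnesses for $\sigma$. Cancellation gives $\sigma_\gamma=\tau\pr X_\gamma$. By (P2), $\sigma_\gamma=\sigma_\gamma\pr Y_\gamma=\tau\pr Y_\gamma$. An event of $\tau$ on a channel outside $Y_{\alpha\|\beta}$ would survive in $\tau\pr X_\alpha=\sigma_\alpha$, which is impossible. Hence $I_{\alpha\|\beta}(\bar y,\tau)$ in the first case and $F_{\alpha\|\beta}(\bar y,\tau,\bar x)$ in the second. Now $J(\bar y,g)$ yields $C$ and $\psi$, respectively.
\end{enumerate}

Suppose that $\Zt+\Val(\Gamma)\vdash\Val(\varphi)$. Let $\M$ be a model that satisfies the universal closures of $\Gamma$. By Lemma~\ref{lem:z2} and (a), $\A(\M)$ satisfies $\Zt+\Val(\Gamma)$. So it satisfies $\Val(\varphi)$, and $\varphi$ holds in $\M$ by (a). G\"odel's completeness theorem gives $\Gamma\vdash\varphi$.

For $\vdash_{\dL}$, use $J\equiv\forall\bar w\,((\exists\tau\,F_\alpha(\bar x,\tau,\bar w))\to\psi(\bar w))$. This is a \dL{} formula when $\tau$ ranges over codes in $\A(\M)$. Cases 1--4 apply with commitments erased and with \ax{DG} in place of $[\delta]$. Neither Lemma~\ref{lem:traces} nor the lower half of Figure~\ref{fig:programs} is needed.
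\end{proof}

\subsection{Conservativity and Oracles}

For an $L_2$-sentence $\rho$, let $\rho^\sharp$ be the \dL{} sentence which says that $\A(\M)\models\rho$. It restricts number quantifiers to $\nat$, replaces set quantifiers by quantifiers over reals $a\ge0$, and reads membership as $n\in D_a$. Its only modality is the one in $\nat$. In the $\A$-semantics, $\nat$ defines the numbers of $\A$, and the sets $D_a$ are exactly the sets of $\A$, since $D=D_a$ for $a=\sum_{i\in D}4^{-i}$. Hence
\begin{equation}\label{eq:roundtrip}
\Zt\vdash\Val(\rho^\sharp)\leftrightarrow\rho .
\end{equation}
So adding the sentences $\rho^\sharp$, for $\rho$ in any $L_2$-theory $T$, gives the calculus exactly the strength of $\Zt+T$.

\begin{corollary}[Conservativity]\label{cor:conservative}
For \dL{} formulas, $\Gamma\vdash\varphi$ iff $\Gamma\vdash_{\dL}\varphi$. For every \dLCHP{} sentence $\varphi$, the \dL{} sentence $\varphi^\dagger=\Val(\varphi)^\sharp$ satisfies $\vdash\varphi\leftrightarrow\varphi^\dagger$. Moreover, $\vdash\varphi$ iff $\vdash_{\dL}\varphi^\dagger$.
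\end{corollary}

\begin{proof}
By \eqref{eq:roundtrip}, \Zt{} proves $\Val(\varphi^\dagger)\leftrightarrow\Val(\varphi)$. All three statements now follow from Theorem~\ref{thm:main}.
\end{proof}

A set $\Gamma$ of valid formulas is a \emph{complete oracle} if $\Gamma\vdash\varphi$ for every valid $\varphi$.

\begin{corollary}[Complete oracles]\label{cor:oracles}
A set $\Gamma$ of valid formulas is a complete oracle iff $\Zt+\Val(\Gamma)$ proves every true $L_2$-sentence. No $L_2$-definable oracle is complete. The valid formulas of each of the following fragments form a complete oracle, and one query per proof suffices:
\begin{enumerate}[label=(\roman*)]
\item the formulas without programs;
\item first-order real arithmetic with the one modal formula $\langle s'=c,c'=-s,t'=1\rangle(t=r\wedge s=0)$;
\item first-order real arithmetic with the one modal formula $\langle(k:=k-1)^*\rangle k=0$.
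\end{enumerate}
\end{corollary}

\begin{proof}
The criterion follows from Theorem~\ref{thm:main} and \eqref{eq:roundtrip}. An $L_2$-definable complete oracle would make $L_2$-truth definable in $L_2$, contrary to Tarski's theorem.

If $\varphi$ is valid, then $\Val(\varphi)^\sharp$ is a valid sentence of fragment (iii), and it derives $\varphi$. The argument is unchanged if $\nat$ is replaced by any formula that defines the natural numbers provably in \Zt. For (i), take $\exists u\,|u|=k$. For (ii), let $Z(r)$ be the displayed formula with initial values $s=t=0$ and $c=1$. It defines $\pi\mathbb N$, so $\forall r\,(Z(r)\to Z(kr))$ defines $\mathbb N$.
\end{proof}

Fragments (i) and (ii) are parts of $\Omega$-FOD and FOD, respectively. For the present calculus, Corollary~\ref{cor:oracles} therefore sharpens both completeness theorems of \cite{BMP}.

\subsection{Absolute Completeness}

By Theorem~\ref{thm:main}, a true formula is provable as soon as it remains true in all models of \Zt. This gives completeness results without constructing any derivations.

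\begin{definition}[Robust formulas]
\emph{Robust} formulas are generated by
\[
\varphi::=\theta_1>\theta_2\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\forall x{\in}[\theta_1,\theta_2]\,\varphi\mid\langle\alpha\rangle\varphi\mid[\beta]\varphi ,
\]
where $x$ does not occur in its bounds, and the programs are restricted as follows.
\begin{itemize}
\item In $\alpha$, tests and domains are robust, no statement sends or receives on $\delta$, and the two sides of a parallel composition do not both send on the same channel.
\item The program $\beta$ is built by $;$ and $\cup$ from assignments $x:=\theta$, tests $?\neg\varphi$, and evolutions $z'=f\with(\neg\varphi\wedge|z|\le\theta)$. Here $\varphi$ is robust, the system contains a clock, and $z$ does not occur in $\theta$.
\end{itemize}
\end{definition}

This is the robust reachability fragment of Abou El Wafa and Platzer \cite{AP26}, with communication and parallelism added in diamonds. Some restriction on senders is needed for robustness, because $c!\theta_1\|c!\theta_2$ tests the equation $\theta_1=\theta_2$.

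\begin{theorem}[Robust completeness]\label{thm:robust}
Every true robust sentence is provable in $\vdash$.
\end{theorem}

The proof is in Appendix~\ref{app:robust}. No effective calculus can do the same for all safety properties, since $[\alpha]\bot$ expresses nontermination. The $\omega$-rule, however, is enough. Let $\vdash_\omega$ extend $\vdash$ by the rule that infers $\forall x\,(\nat(x)\to\psi(x))$ from $\psi(0),\psi(1),\dots$.

\begin{definition}[$\forall\exists$-formulas]
All programs in this definition are simple. The \emph{$\exists$-formulas} are generated from \FOLR{} formulas, atoms, and negated atoms by $\wedge$, $\vee$, $\exists$, and $\langle\alpha\rangle_{A,C}\psi$, where $A,C,\psi$ are $\exists$-formulas. The \emph{$\forall\exists$-formulas} are generated from $\exists$-formulas and their negations by $\wedge$, $\vee$, $\forall$, and $[\alpha]_{A,C}\psi$, where $A$ is an $\exists$-formula and $C,\psi$ are $\forall\exists$-formulas.
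\end{definition}

For quantifier-free assertions and arbitrary programs of \cite{BMP}, this class contains the contracts $\varphi\to[\alpha]_{A,C}\psi$ and $\varphi\to\langle\alpha\rangle_{A,C}\psi$ and the recoverability properties $\varphi\to[\alpha]\langle\beta\rangle\psi$. Equality tests, unbounded time, and unbounded states are all allowed.

\begin{theorem}[$\omega$-completeness]\label{thm:omega}
A $\forall\exists$-formula is valid iff it is provable in $\vdash_\omega$. There is a valid formula $\exists x\,[\alpha]\bot$, with $\alpha$ simple, discrete, and sequential, that is not provable in $\vdash_\omega$.
\end{theorem}

The proof is in Appendix~\ref{app:omega}.

\section{Related Work}\label{sec:related}

\paragraph{Parallel Hybrid Systems}
The closest work is \cite{BMP}, which builds on \cite{BMP23}. The logic, the program axioms, and the method in case 5 of our main proof are theirs. That method goes back to Zwiers, de Roever, and van Emde Boas \cite{ZRE85}. Zhan et al.\ \cite{ZJZWG23} prove a Hoare logic for Hybrid CSP complete relative to FOD, and relative to discrete reasoning in an approximate sense. These completeness results all use an oracle.

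\paragraph{Differential Dynamic Logics}
Platzer proved \dL{} complete relative to its continuous and to its discrete fragment \cite{P08,P12}. The definitions of $\mathbb N$ by a loop and by an oscillator also originate in \cite{P08}. Step 1 of Lemma~\ref{lem:flows} is the real induction argument of Platzer and Tan \cite{PT18,PT20}, which we apply to sets defined by formulas with loops. Steps 2 and 3 adapt Gronwall's estimate, and Step 5 follows the use of bounded ghosts in \cite{TP21}. Abou El Wafa and Platzer \cite{AP25} axiomatize differential equations by fixpoints and games, and obtain provable translations and arithmetical completeness for rational play. The absolute completeness theorems in \cite{PT20,PQ25,PQ26,AP26} construct explicit derivations in their respective calculi. Theorem~\ref{thm:robust} covers a larger fragment than \cite{AP26}, but only asserts that a derivation in our calculus exists.

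\paragraph{Program Logics and Arithmetic}
Comparing a program logic with a formal arithmetic is a classical idea for discrete programs. Bergstra and Tucker \cite{BT83} match Hoare logic over Peano arithmetic with Peano arithmetic itself. Andr\'eka, N\'emeti, and Sain \cite{ANS82} prove completeness for runs of nonstandard length. H\'ajek \cite{H83} and Leivant \cite{L06} relate dynamic logic to explicit reasoning about runs, and infinitary calculi for dynamic logic are treated in \cite{HKT00}. Our results add differential equations and synchronous parallelism to this line of work. They also show that the axioms for differential equations supply full comprehension.

\section{Conclusion}\label{sec:conclusion}

The calculus proves exactly those properties of parallel hybrid systems that second-order arithmetic proves to be valid, and its sequential part does the same for hybrid systems. Its incompleteness is therefore precisely that of \Zt. No further principle about programs, communication, or differential equations can add a theorem, as long as \Zt{} proves the validity of its instances.

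Our argument passes through G\"odel's completeness theorem and gives no bound on the length of derivations. We leave open whether $\vdash$, $\vdash_{\dL}$, and \Zt{} simulate each other with polynomial overhead.

\appendix

\section{Soundness of the Calculus}\label{app:sound}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We argue inside $\A$. Every formula defines an $L_2$-definable property of states, so induction and the least upper bound principle apply to it.

\emph{First-order part.} By (P3), each box formula is a predicate of its free variables. The reals of $\A$ are real closed, so they satisfy all valid \FOLR{} formulas. The formula $\nat$ defines the numbers of $\A$, and (T1)--(T4) then restate definitions.

\emph{Sequential programs.} The axioms for atomic programs, $[\cup]$, \ax K, and \ax G follow by unfolding Definitions~\ref{def:programs} and~\ref{def:formulas}. For $[\delta]$, the added clock measures the duration, and the conjunct $C$ accounts for $I_\alpha(v,\epsilon)$. Axioms \ax B and \ax V follow from (P3). Axiom $[;]$ uses associativity and the independence of $C$ from the bound variables. Axiom $[{}^*]$ also splits off the first iteration. For \ax{ind}, induction along a sequence $(v_i,\tau_i)$ shows that $\psi$ holds after each iteration, and the premise then gives $C$ for the next, possibly unfinished, iteration. In \ax H the witness is the emitted trace. By cancellation this witness is unique, which gives \ax A.

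\emph{Parallel programs.} Consider $[\|]$ for $\gamma=\alpha$. A run of $\alpha\|\beta$ with trace $\tau$ contains a run of $\alpha$ with trace $\tau\pr Y_\alpha$. Since $\tau=\tau\pr Y_{\alpha\|\beta}$ and $Y_{\alpha\|\beta}\cap X_\alpha=Y_\alpha$, we have
\[
(h\cdot\tau)\pr X_\alpha=(h\cdot(\tau\pr Y_\alpha))\pr X_\alpha .
\]
The final states of the two runs, if any, differ only on $\BV(\beta)$. So a local formula has the same value after both runs.

Axiom $\langle\|\rangle_C$ holds because $E_\gamma$ says $I_\gamma(v,u\pr Y_\gamma)$. The premise of $\langle\|\rangle_\psi$ gives $F_\alpha(v,u\pr Y_\alpha,w_\alpha)$ and $F_\beta(w_\alpha,u\pr Y_\beta,w)$, with $\psi$ true in $(w,h\cdot u)$. As $v=w_\alpha$ on $\Var(\beta)$, the second run can be started in $v$, and $F_{\alpha\|\beta}(v,u,w)$ follows.

\emph{Differential equations.} Axioms \ax{DW}, \ax{DS}, and \ax{DG} are immediate. Axiom \ax{DR} holds because initial parts of solutions are solutions. Axiom \ax{DI} follows from the chain rule and the mean value theorem, \ax{Cont} from local existence, and \ax{Dadj} from time reversal. For \ax{Uniq}, the shorter solution is an initial part of the longer one.

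For \ax{BDG}, let the clock run within $Q$ for time $r$. By the premise, the solution of the full system is bounded on $[0,r]\cap[0,T_p)$. So $r<T_p$ by \eqref{eq:blowup}, and $P$ holds at time $r$.

For \ax{RI}, suppose that $P$ fails somewhere on a solution $\xi$. Let $s$ be the infimum of the times at which it fails, and put $y=\xi(s)$. On $[0,s]$ the solution satisfies $P\vee z=y$. By the premise and uniqueness, $P$ holds on $\xi([s,s'])$ for some $s'>s$. This contradicts the choice of $s$.
\end{proof}

\begin{remark}[General domains are necessary]\label{rem:necessary}
Theorem~\ref{thm:main} fails if derivations may use only simple programs. Let $\A$ consist of the standard numbers and the arithmetical sets. It satisfies induction for all formulas, elementary calculus, Picard--Lindel\"of, and \eqref{eq:blowup}. The proof above needs more only for the infimum in \ax{RI}. For $P\in\FOLR$, quantifier elimination and analyticity show that this infimum is $0$ or an isolated zero of a polynomial along $\xi$. It is therefore arithmetical. So the restricted calculus is sound for the $\A$-semantics. It does not prove $\rho^\sharp$, where $\rho$ is the theorem of \Zt{} stating that first-order arithmetic has a truth set.
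\end{remark}

\section{Completeness for Robust Reachability}\label{app:robust}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
By Theorem~\ref{thm:main}, it suffices to show that the sentence holds in the $\A$-semantics for every $\A\models\Zt$. Passing to an elementary extension, we may assume that $\A$ is $\aleph_1$-saturated. Call a real of $\A$ \emph{finite} if a standard integer bounds its absolute value. The standard part $\st$ is a ring homomorphism from the finite reals to $\mathbb R$, and it is onto by saturation. Using a Hamel basis, choose an additive right inverse $\iota$ of $\st$. It preserves signs.

We need one fact about solutions.
\begin{itemize}
\item[(S)] Let $\xi$ be a solution in $\A$ on $[0,r]$, where $r$ and the parameters are finite and $|\xi|$ has a standard bound. Then $\st s\mapsto\st\xi(s)$ is a true solution on $[0,\st r]$ for the standard parts of the parameters.
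\end{itemize}
Indeed, $\xi$ has a standard Lipschitz constant, so the map is well defined. Moreover $|\xi(s')-\xi(s)-(s'-s)f(\xi(s))|\le m(s'-s)^2$ for a standard $m$, and this estimate passes to standard parts.

Let $\tau$ be a true trace, and let $a_1,\dots,a_l$ be the values of its events on channels other than $\delta$. Given $b_j$ with $\st b_j=a_j$, form the $\A$-trace $\tau^b$ by replacing each $a_j$ with $b_j$ and each duration $d$ with $\iota(d)$. Since $\iota$ is additive and injective, this commutes with concatenation and projection. In the \emph{lifting game} for $\alpha$ and $\tau$, the values $b_1,\dots,b_l$ are chosen in order. The program chooses $b_j$ if $\alpha$ contains a send statement on the channel of that event. Otherwise the environment chooses it.

We prove the following by simultaneous induction, for all states $p$ with finite real values, robust $\varphi$, and programs $\alpha,\beta$ as in the definition of robustness.
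\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ is true in $\st p$, then $\varphi$ holds in $p$ in the $\A$-semantics.
\item If $F_\alpha(\st p,\tau,w)$ is true, then the program has a strategy in the lifting game which ensures $\A\models F_\alpha(p,\tau^b,q)$ for some $q$ with $\st q=w$.
\item If $\beta$ leads from $p$ to $q$ in $\A$, then $q$ is finite and $\beta$ truly leads from $\st p$ to $\st q$.
\end{enumerate}

For (a), strict inequalities transfer from $\st p$ to $p$, and the connectives are immediate. Witnesses for $\exists$ are lifted by $\iota$. Every element of $[\theta_1(p),\theta_2(p)]$ has its standard part in $[\theta_1(\st p),\theta_2(\st p)]$, which settles bounded quantifiers. Diamonds follow from (b), with the environment playing $\iota(a_j)$. Boxes follow from (c).

For (c), assignments commute with $\st$, and tests transfer by the contrapositive of (a). An evolution has a finite bound, and hence a finite duration because of its clock. So (S) applies, and the domain transfers in the same way as a test. Choice and composition are immediate.

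For (b), deterministic assignments commute with $\st$, the statement $x:=*$ uses $\iota$, and tests use (a). A send statement plays $\theta(p)$, and a receive statement accepts any value.

For an evolution, let $\zeta$ be the true solution on $[0,r]$, and let $m$ be an integer with $|\zeta|<m$ on $[0,r]$. In $\A$, let $s^*$ be the supremum of those $s\le\iota(r)$ for which $\xi_p$ exists and is bounded by $m$ on $[0,s]$. By \eqref{eq:blowup}, $\xi_p$ exists on $[0,s^*]$. By (S) and uniqueness, $\st\xi_p(s)=\zeta(\st s)$ on this interval. Thus $|\xi_p(s^*)|<m$, which forces $s^*=\iota(r)$. The domain holds along $\xi_p$ by (a).

For a choice, play the strategy of the branch taken by the true run. For a composition, play the two strategies in turn. A true run of a loop has a standard number of iterations and is treated as a composition. If a move belongs to the program but not to the current subprogram, play $\iota(a_j)$.

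For a parallel composition, run the games for the two projections of $\tau$ side by side. At most one side sends on each channel, so at most one of the two strategies determines each $b_j$. Play that value, and treat it as a move of the environment in the other game if the event occurs there. The two resulting runs have the projections of $\tau^b$ as their traces, so they combine into the required run.

Claim (a) for a sentence proves the theorem.
\end{proof}

\section{Completeness with the \texorpdfstring{$\omega$}{omega}-Rule}\label{app:omega}

An \emph{$\omega$-model} of \Zt{} is one whose numbers are the standard ones. Its reals form a real closed subfield of $\mathbb R$ that is closed under arithmetical definability. Its traces are the true traces with values in this field.

\begin{lemma}[Absoluteness]\label{lem:absolute}
Let $\A$ be an $\omega$-model of \Zt. On arguments from $\A$, the $\exists$-formulas and the relations $I_\alpha,F_\alpha$ of simple programs have the same truth values in the $\A$-semantics as in the standard semantics.
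\end{lemma}

\begin{proof}
Fixing the channel sequence of each trace splits a space of tuples of reals and traces into countably many subsets of Euclidean spaces. Call a relation \emph{tame} if each of its parts is a countable union of effectively compact sets. These are compact sets whose complements are recursively enumerable unions of open rational boxes \cite{W00}. No uniformity of the countable union is required. Tame relations are closed under finite intersections, countable unions, adding arguments, and projections.

If a tame relation has a nonempty section at arguments from $\A$, then the section contains a point of $\A$. Indeed, the lexicographically least point in a nonempty section of an effectively compact set is arithmetical in the arguments.

Call a relation \emph{good} if it is tame and has the absoluteness property of the lemma. By the previous paragraph, good relations are closed under $\wedge$, $\vee$, and $\exists$. They are also closed under unions indexed by numbers, since $\A$ has the standard numbers.

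\FOLR{} formulas, atoms, and negated atoms are absolute. After fixing channel sequences and the integer parts of indices, they define semialgebraic sets over $\mathbb Q$. Each such set is a countable union of bounded sets given by finitely many weak rational polynomial inequalities. So these formulas are good.

Next we show that $F_\alpha$ is tame for an evolution $\alpha$. By quantifier elimination, its domain depends only on the signs of finitely many polynomials $\theta$. Solutions $\xi$ are analytic. So each run has a partition $0=s_0<\dots<s_n=r$ such that every $\theta\circ\xi$ has constant sign on every $(s_i,s_{i+1})$. Fix $n$, an integer $m\ge1$, and signs for the points and intervals that satisfy the domain. Impose the following conditions on the initial state, the partition, and the final state.
\begin{itemize}
\item The duration, the parameters, and the solution on $[0,r]$ are bounded by $m$. The solution ends in the final state, and $s_{i+1}-s_i\ge1/m$.
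\item $\theta\circ\xi$ vanishes at the points and on the intervals with prescribed sign $0$.
\item At a point with prescribed sign $\pm$, we have $\pm\theta(\xi(s_i))\ge1/m$.
\item On an interval with prescribed sign $\pm$, we have $\pm\theta(\xi(s))\ge\big((s-s_i)(s_{i+1}-s)/m^2\big)^m$.
\end{itemize}
These conditions imply that the solution stays within the domain. Every run satisfies them for some choice of the data, because nonzero analytic functions have zeros of finite order. They define an effectively compact set: after truncating $f$ outside a larger box, the flow is total and computable, and a violation of any condition is semidecidable. So $F_\alpha$ is tame.

Evolutions are also absolute. A true solution on $[0,r]$ with data in $\A$ is computable from the data and so belongs to $\A$. A solution in $\A$ is uniformly continuous and satisfies the integral equation at rational times, so it extends to a true solution. The times at which the domain fails form a section of a tame relation, by the previous paragraph for the domain $\top$. Hence the domain fails at some real time iff it fails at a time in $\A$.

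All other clauses for $I_\alpha$, $F_\alpha$, and diamonds are built from good relations by $\wedge$, $\vee$, and $\exists$. For loops, take the union over the number of iterations. For assumptions, take the union over the length of $\tau$, which turns the quantifier over prefixes into a finite conjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
The $\omega$-rule is sound. Let $\varphi$ be a valid $\forall\exists$-formula, and suppose that $\not\vdash_\omega\varphi$. By the $\omega$-completeness theorem \cite[Section 2.2]{CK90}, a consistent countable first-order theory that is closed under the $\omega$-rule has a model with standard numbers. Apply this to the theorems of $\vdash_\omega$ together with the negated universal closure of $\varphi$. We obtain a model $\M$ with $N=\mathbb N$ in which $\varphi$ fails. Then $\A=\A(\M)$ is an $\omega$-model of \Zt. By claim (a) in the proof of Theorem~\ref{thm:main}, $\varphi$ fails in the $\A$-semantics.

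On the other hand, a $\forall\exists$-formula that is true at arguments from $\A$ holds there in the $\A$-semantics. This follows from Lemma~\ref{lem:absolute} by induction. In the case of a box, every run in $\A$ is a true run, and the assumption is absolute. This contradiction proves the first statement.

For the second, let $(T_e)$ enumerate the primitive recursive trees on the positive integers. The set of $e$ for which $T_e$ has an infinite path is $\Sigma^1_1$-complete, and hence not $\Pi^1_1$ \cite[Chapter 16]{R67}. Simple discrete programs can simulate register machines and compute floors and reciprocals. So we can effectively write a program $\alpha_e$ that computes the continued fraction of $x$, and terminates exactly if $x\notin(0,1)$, or the expansion ends, or its digits leave $T_e$. Then $\exists x\,[\alpha_e]\bot$ is valid iff $T_e$ has an infinite path. The theorems of $\vdash_\omega$ form the least set closed under an arithmetical closure condition, so they form a $\Pi^1_1$ set. By soundness, some valid formula $\exists x\,[\alpha_e]\bot$ is not among them.
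\end{proof}

\end{document}
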